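\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Schematic Homotopy Types and Tannakian dg-Categories\\ via the Universal Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[subsection]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\tpl}{\mathrm{T}_{\mathrm{PL}}}
\newcommand{\cpl}{\mathrm{C}_{\mathrm{PL}}}
\newcommand{\apl}{\mathrm{A}_{\mathrm{PL}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ihom}{\mathfrak{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Tan}{\mathsf{Tan}}
\newcommand{\SHT}{\mathsf{SHT}}
\newcommand{\Ho}{\mathsf{Ho}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
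\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\uni}{\mathbf{1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sch}{\mathrm{sch}}

\begin{document}
\maketitle

\begin{abstract}
Over a field of characteristic zero, Moriya proved that the polynomial de Rham functor is an anti-equivalence between the homotopy categories of pointed schematic homotopy types and of Tannakian dg-categories with a fiber functor, and that it computes the schematization. We give a simpler proof (Thm.~\ref{main}). We attach to a Tannakian dg-category one simply connected dg-algebra (Prop.~\ref{algebra}) and show that its realization is the universal covering of the associated stack (Thm.~\ref{comparison}). Reductive quotients, completions of dg-categories and the theory of affine stacks are not used.
\end{abstract}

\begin{center}
\textit{Keywords: schematic homotopy type, Tannakian dg-category,\\ polynomial de Rham complex, universal covering.}
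\end{center}

\section{Introduction}

Sullivan \cite{Su} recovered the rational homotopy type of a nilpotent space of finite type from its polynomial differential forms. For a general space $K$, constant coefficients see too little, and local systems have to be brought in. To\"en \cite{To} encoded the finite rank local systems on $K$ and their cohomology in a higher stack, the schematization $(K\otimes k)^\sch$. It belongs to a class of stacks called schematic homotopy types. Moriya \cite{Mo1,Mo2}, building on Simpson's dg-category of flat bundles \cite{Si}, encoded the same information in a tensor dg-category $\tpl(K)$. The main theorem of \cite{Mo2} says that the two encodings are equivalent. The purpose of this paper is to prove that theorem more simply.

\subsubsection{Main result}

Write $\SHT_*$ for the category of pointed schematic homotopy types over a field $k$ of characteristic zero, and $\Tan_*$ for that of Tannakian dg-categories with a fiber functor. The functor $\tpl$ extends to simplicial presheaves and has an adjoint $\langle-\rangle$. Section~\ref{prelim} has the definitions.

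\begin{thm}[Thm.~\ref{main}; {\cite[Thm.~1.0.1, Thm.~5.2.1]{Mo2}}]
The functors $\tpl$ and $\langle-\rangle$ form a Quillen pair which induces an equivalence
\[
\Ho(\SHT_*)\simeq\Ho(\Tan_*)^\op .
\]
For a pointed connected simplicial set $K$, the unit $\underline K\to\RR\langle\tpl(K)\rangle$ is the schematization. In particular, the equivalence takes $(K\otimes k)^\sch$ to $\tpl(K)$, naturally in $K$.
\end{thm}

No finite type hypothesis is imposed. The unpointed version is Cor.~\ref{unpointed}.

Here is the idea. Let $C$ be a cofibrant Tannakian dg-category, let $G$ be the Tannaka group of $\mathrm Z^0C$, and let $\cO$ be the regular representation of $G$. Consider the dg-algebra
\[
A=\colim_{V\subset\cO}\Hom_C(\uni,V),\qquad \dim V<\infty .
\]
Every representation embeds in a sum of copies of $\cO$, so $A$ controls all the complexes of morphisms of $C$. Every class in $\mathrm H^1$ comes from an extension and $\cO$ is injective, so $\mathrm H^1A=0$. The realization of $A$ is therefore simply connected, and it turns out to be a $G$-covering of $\langle C\rangle$. This gives the homotopy groups and the cohomology of $\langle C\rangle$, and shows that the counit is invertible. The Hurewicz theorem then shows that the unit is invertible.

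\subsubsection{Relation with other works}

The proof in \cite{Mo2} works over the pro-reductive quotient $G^{\mathrm{red}}$. It rebuilds $C$ from a $G^{\mathrm{red}}$-equivariant dg-algebra by adjoining Maurer--Cartan elements, gives this completion a strict universal property, and computes a homotopy pushout of closed dg-categories. It then applies To\"en's theorems on affine stacks to the fiber over $K(G^{\mathrm{red}},1)$. None of these steps occurs here. From \cite{Mo2} we take only the definitions. From \cite{Mo1} we take the model structure, which is needed to state the theorem. The results of \cite{Mo2} on minimal models of spaces and on fiberwise rationalization are not discussed.

Several ideas below are borrowed. Cochains with coefficients in a coordinate ring, and the description of a schematic homotopy type as a quotient by an affine group scheme, appear in \cite{KPT1,KPT2,Pr1}; Moriya traces the use of this algebra to Deligne. For finite fundamental groups, the regular representation and the universal covering are used in \cite{Mo1}, which is the closest precedent for subsection~\ref{secalgebra}. Step~1 of Thm.~\ref{comparison} is the argument of \cite[Thm.~3.2]{DM}. Prop.~\ref{realization} is a special case of the results of \cite{To}, and we prove it by the classical induction on Hirsch extensions \cite{GM}. What we add is that, for the whole group $G$, the algebra $A$ is simply connected and inherits cofibrancy from $C$, so that the covering can be computed simplex by simplex.

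Related duality theorems have been proved for dg-coalgebras \cite{Pr2}, for symmetric monoidal $\infty$-categories \cite{Wa,Iw}, and, in any characteristic, for $\Theta$-categories \cite{NT}. They are formulated in other categorical frameworks and are not used here.

\subsubsection{Organization of the paper}

Section~\ref{prelim} collects definitions, quoted results and the formal properties of $\tpl$. Section~\ref{core} contains the main argument, which computes $\langle C\rangle$. Section~\ref{corr} deduces the equivalence. The Appendix settles a question of size.

\subsection{Notation and conventions}

Throughout, $k$ is a field of characteristic zero, and $\otimes$ means $\otimes_k$ for vector spaces. The letters $R,R'$ stand for commutative $k$-algebras, and $h_R$ is the presheaf represented by $\operatorname{Spec}R$. A \emph{dga} is a commutative dg-algebra in non-negative cohomological degrees, and $\Lambda U$ is the free graded-commutative algebra on $U$. A \emph{tensor functor} is a $k$-linear strong symmetric monoidal functor, and a \emph{tensor isomorphism} is a monoidal natural isomorphism. For an affine group scheme $G$, a $G$-module is a comodule over its coordinate ring, and $\Rep(G)$ consists of the finite-dimensional ones.

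As in \cite{To}, we fix universes $\mathbb U\in\mathbb V$ and call $\mathbb U$-small objects \emph{small}. Algebras $R$, modules, coefficient spaces, group schemes and the simplicial sets $K$ are small. Presheaves, dgas and dg-categories lie in $\mathbb V$. Smallness of a Tannakian dg-category is understood homotopically: the set of its isomorphism classes and the cohomology of its complexes of morphisms are small.

\section{Preliminaries}\label{prelim}

\subsection{Closed and Tannakian dg-categories}

A \emph{closed dg-category} \cite[Def.~2.1.1]{Mo1} is a non-negatively graded dg-category with a symmetric monoidal structure $(\otimes,\uni)$, an internal hom $\ihom$, and chosen binary sums and zero object. These operations are dg-functors, and their structure maps are closed of degree $0$. Morphisms of closed dg-categories preserve all the data strictly. The initial object, $\Vect$, is equivalent to the category of finite-dimensional vector spaces. A \emph{fiber functor} on $C$ is a morphism $\omega:C\to\Vect$. We write $\mathrm Z^0C$ for the category of closed morphisms of degree $0$, and
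\[
C(V)=\Hom_C(\uni,V),\qquad\text{so that}\qquad \Hom_C(V,V')\cong C(\ihom(V,V')).
\]

\begin{thm}[{\cite[Thm.~2.3.2]{Mo1}}]
Closed dg-categories form a model category whose weak equivalences are the quasi-equivalences. A morphism $F:C\to D$ is a fibration when it is surjective on complexes of morphisms and every isomorphism $Fc\to c'$ in $\mathrm Z^0D$ lifts to an isomorphism in $\mathrm Z^0C$ with source $c$.
\end{thm}

Closed dg-categories with a fiber functor carry the model structure of the slice over $\Vect$.

Following \cite[\S3]{Si}, closed morphisms $c_0\xrightarrow{a}c_2\xrightarrow{b}c_1$ of degree $0$ with $ba=0$ form an \emph{extension} if there are morphisms $g,h$ of degree $0$, not necessarily closed, such that
\[
ga=1,\qquad bh=1,\qquad ag+hb=1.
\]
Then $dh=a\,g\,dh$. The \emph{class} of the extension is $[g\,dh]\in\mathrm H^1\Hom(c_1,c_0)$. It does not depend on the splitting $(g,h)$.

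\begin{defi}[Tannakian dg-categories, \cite{Mo2}]
A closed dg-category $C$ is \emph{Tannakian} if
\begin{enumerate}
\item[\textup{(T1)}] $\mathrm Z^0C$ is a neutral Tannakian category;
\item[\textup{(T2)}] every element of every $\mathrm H^1\Hom_C(c_1,c_0)$ is the class of an extension;
\item[\textup{(T3)}] every short exact sequence of $\mathrm Z^0C$ is an extension.
\end{enumerate}
They form a full subcategory $\Tan$. Those equipped with a fiber functor form $\Tan_*$.
\end{defi}

\begin{lem}\label{invariance}
Let $c_0\xrightarrow{a}c_2\xrightarrow{b}c_1$ be closed of degree $0$ with $ba=0$. This is an extension if and only if, for every $c$, the map induced by $b$ from the cone of $a_*:\Hom(c,c_0)\to\Hom(c,c_2)$ to $\Hom(c,c_1)$ is a quasi-isomorphism. Consequently $\Tan$ is stable under quasi-equivalences.
\end{lem}

\begin{proof}
An extension gives short exact sequences of complexes, so the condition is necessary. Assume it, and write the differential of the cone as $d(y,x)=(dy+ax,-dx)$. There are no morphisms of negative degree, so there is a $0$-cocycle $(h,x)$ with $bh=1$. The $0$-cocycle $(1-hb,-xb)$ is killed by $b$, hence equals $d(0,g)$ for some $g$. Thus $ag+hb=1$ and $dg=xb$. Now $(0,ga-1)$ is a cocycle of degree $-1$, so it is zero.

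A quasi-equivalence is an equivalence on $\mathrm Z^0$. By the criterion it preserves and reflects extensions, and it clearly preserves their classes.
\end{proof}

\subsection{Classical results}

Besides the Eilenberg--Zilber and Hurewicz theorems and the Leray spectral sequence, we quote the following. Let $\nabla_n$ be the dga of polynomial forms on $\Delta^n$, and $\apl(K)$ that of a simplicial set $K$.

\begin{enumerate}
\item[(F1)] \cite{BG}, \cite[\S\S10, 12]{FHT}. For $K\subset\Delta^n$ the map $\nabla_n\to\apl(K)$ is surjective. Both sides have cohomology $k$ when $K$ is a horn. The simplicial vector space $\mathrm Z^n\nabla_\bullet$ of closed $n$-forms has a single non-zero homotopy group $\pi_n\cong k$, generated by $dt_1\cdots dt_n$. Dgas form a model category with quasi-isomorphisms as weak equivalences and surjections as fibrations. A dga with small cohomology, $\mathrm H^0=k$ and $\mathrm H^1=0$ receives a quasi-isomorphism from a small cofibrant dga $\Lambda(U^2\oplus U^3\oplus\cdots)$ with $U^n$ in degree $n$ and $dU^n\subset\Lambda U^{<n}$, its minimal model.

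\item[(F2)] \cite[\S\S2--3]{NA}. For a cosimplicial vector space $P$, let $\mathrm{Th}(P)$ be the complex of families $(\alpha_n\in\nabla_n\otimes P^n)_n$ compatible with faces. Integration gives a natural isomorphism $\mathrm H^*\mathrm{Th}(P)\cong\mathrm H^*(P)$. It is multiplicative when $P$ is a cosimplicial commutative algebra.

\item[(F3)] \cite[Thm.~2.11, Prop.~1.13]{DM}. An exact faithful tensor functor $\omega$ from a neutral Tannakian category to finite-dimensional vector spaces identifies that category with $\Rep(G)$, where $G=\underline{\mathrm{Aut}}^\otimes(\omega)$ is an affine group scheme. Every affine group scheme is recovered in this way from its representations. A monoidal transformation between tensor functors on a rigid category is invertible.

\item[(F4)] \cite{Gr}. Modules and finitely generated projective modules satisfy fpqc descent. Quasi-coherent sheaves on an affine scheme have no higher fpqc cohomology.

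\item[(F5)] \cite[IV, \S2.4]{DG}. Sending $U$ to $R\mapsto\Hom_k(U,R)$ is an anti-equivalence from vector spaces to commutative unipotent affine group schemes.
\end{enumerate}

\subsection{Simplicial presheaves and the de Rham functor}

We give simplicial presheaves on affine $k$-schemes the objectwise projective model structure. Its generating cofibrations are $h_R\times\partial\Delta^n\to h_R\times\Delta^n$, and its generating trivial cofibrations are the analogous horn inclusions. Let $QY\to Y$ be a functorial trivial fibration from a cell complex. Every presheaf is a homotopy colimit of representable ones. This has the following consequence for homotopy invariant functors from presheaves over a fixed $Y$ to complexes.
\begin{quote}
$(*)$ A functor that turns homotopy colimits into homotopy limits is determined by its restriction to the objects $h_R\to Y$. A transformation between two such functors is a quasi-isomorphism if it is one on these objects.
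\end{quote}

A \emph{local equivalence} is a map inducing isomorphisms on all fpqc homotopy sheaves. A presheaf $X$ is \emph{local} if the derived mapping space into $X$ inverts local equivalences. A local equivalence between local presheaves is an objectwise equivalence \cite{DHI}. We call $X$ \emph{connected} if the sheaf $\pi_0X$ is a point.

\begin{defi}[schematic homotopy types, \cite{To,KPT2,Mo2}]
A \emph{pointed schematic homotopy type} is a pointed, connected, local presheaf whose homotopy sheaves $\pi_n$ are affine group schemes, unipotent for $n\ge2$. For a pointed connected simplicial set $K$, with constant presheaf $\underline K=h_k\times K$, the \emph{schematization} is the initial map, in the pointed homotopy category, from $\underline K$ to a pointed schematic homotopy type.
\end{defi}

The \emph{simplices} of a presheaf $Y$ are the maps $\sigma:h_R\times\Delta^n\to Y$. A \emph{local system} $L$ on $Y$ assigns contravariantly an $R$-module $L_\sigma$ to each simplex, in such a way that the transition maps become isomorphisms after extension of scalars. It is \emph{finite} if every $L_\sigma$ is finitely generated projective. A vector space $W$ gives the constant local system $W\otimes R$, also written $W$. Put
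\[
\cpl(Y;L)=\lim\nolimits_\sigma\ \nabla_n\otimes L_\sigma .
\]
The closed dg-category $\tpl(Y)$ has the finite local systems as objects and $\cpl(Y;\ihom(L,L'))$ as complexes of morphisms. Its operations are defined simplex by simplex, and $\mathrm Z^0\tpl(Y)$ is the category of finite local systems. The functor $\tpl$ turns colimits into limits, and its adjoint is
\[
\langle C\rangle(R)_n=\Hom\bigl(C,\tpl(h_R\times\Delta^n)\bigr).
\]
These are the definitions of \cite[\S5.1]{Mo2}, with the data of a local system indexed directly by simplices.

\begin{lem}\label{quillen}
\textup{(1)} For a local system $L$ on $Y$, the functor $\cpl(-;L)$ on presheaves over $Y$ takes cofibrations to surjections and trivial cofibrations to quasi-isomorphisms.\\
\textup{(2)} If $Y$ is cofibrant, $\cpl(Y;-)$ is exact on sequences that are exact on each simplex.\\
\textup{(3)} $(\tpl,\langle-\rangle)$ is a Quillen pair.
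\end{lem}

\begin{proof}
Since colimits go to limits, we may argue one cell at a time. Let $K\subset\Delta^n$ be the boundary or a horn. A local system on $h_R\times\Delta^n$ is isomorphic to the constant one on an $R$-module $P$, and restriction of forms is then $P\otimes\nabla_n\to P\otimes\apl(K)$. So (1) follows from (F1). For (2), forms can be lifted cell by cell, because for a surjection $P\to P'$ the map
\[
P\otimes\nabla_n\longrightarrow(P'\otimes\nabla_n)\times_{P'\otimes\apl(K)}(P\otimes\apl(K))
\]
is surjective. For (3), two remarks complete (1). An isomorphism out of $L|_{h_R\times K}$ extends to an isomorphism out of $L$, by using the identity on the remaining simplices and transporting the transition maps. And if $K$ is a horn, every local system on $h_R\times K$ is isomorphic to a constant one.
\end{proof}

For pointed $Y$ one replaces $\tpl(Y)$ by $\tpl(Y)\times_{\tpl(*)}\Vect$, and a fiber functor on $C$ gives a base point of $\langle C\rangle$. This is the induced Quillen pair on slice categories. If $Y$ is cofibrant as a pointed presheaf, then $\tpl(Y)\to\tpl(*)$ is a fibration. As $\Vect\to\tpl(*)$ is an equivalence, the pointed and unpointed versions of $\tpl(Y)$ are then equivalent. So the derived units and counits may be tested after forgetting base points. Finally, $\tpl(\underline K)$ is naturally equivalent to the dg-category $\tpl(K)$ of finite rank $k$-local systems on $K$.

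Write $\mathrm H^*(Y;L)$ for the cohomology of $\cpl(QY;L)$.

\begin{lem}\label{descent}
\textup{(1)} $\mathrm H^*(Y;L)$ is the fpqc cohomology of $Y$ with coefficients in $L$. In particular, in degrees $\le n$ it depends only on the $n$-th Postnikov truncation of $Y$, for $n\geq1$.\\
\textup{(2)} If $Y$ is pointed and connected, finite local systems on $Y$ are equivalent to finite-dimensional representations of the sheaf $\pi_1Y$.\\
\textup{(3)} If $C$ is cofibrant, $\langle C\rangle$ is local.
\end{lem}

\begin{proof}
By Lem.~\ref{quillen}, $\cpl(Q-;L)$ turns homotopy colimits into homotopy limits, and so does fpqc cohomology. On $\sigma:h_R\to Y$ both give $L_\sigma$ in degree $0$, by (F4). Hence (1) follows from $(*)$.

Local systems depend only on the presheaf of fundamental groupoids, and by (F4) only on the associated stack. This gives (2). Together with (1), it also shows that $\LL\tpl$ inverts local equivalences, which gives (3) by adjunction.
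\end{proof}

\section{Tannakian dg-categories and simply connected dg-algebras}\label{core}

\subsection{Realization of dg-algebras}

The \emph{realization} of a dga $A$ is the presheaf $|A|(R)_n=\Hom(A,R\otimes\nabla_n)$. A map $Z\to|A|$ is the same as a dga map $A\to\cpl(Z;k)$. For each vector space $W$ it gives a chain map
\[
\ev:W\otimes A\longrightarrow\cpl(Z;W).
\]
By Lem.~\ref{quillen}(1), realization takes (trivial) cofibrations to objectwise (trivial) fibrations. Hence it takes quasi-isomorphisms between cofibrant dgas to objectwise equivalences.

\begin{lem}\label{em}
Let $U$ be a vector space in degree $n\ge2$, and give $\Lambda U$ the zero differential. Then $|\Lambda U|(R)$ is an Eilenberg--Mac Lane space of type $(\Hom(U,R),n)$, and $\ev$ induces an isomorphism
\[
R\otimes W\otimes\Lambda U\cong\mathrm H^*(h_R\times|\Lambda U|;W).
\]
\end{lem}

\begin{proof}
We have $|\Lambda U|(R)=\Hom(U,R\otimes\mathrm Z^n\nabla_\bullet)$, so (F1) gives the first claim. Let $E$ be the simplicial vector space whose normalization is $k$ in degree $n$. A volume form of integral $1$ defines a weak equivalence $E\to\mathrm Z^n\nabla_\bullet$. Each $E_p$ is finite-dimensional, so $|\Lambda U|$ is objectwise equivalent to the simplicial affine scheme
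\[
S=\operatorname{Spec}P,\qquad P=\Sym(U\otimes E^\vee).
\]
Gluing the $S_p\times\Delta^p$ along faces only gives a cofibrant model $\|S\|$ of $S$, and
\[
\cpl(h_R\times\|S\|;W)=\mathrm{Th}(R\otimes W\otimes P).
\]
By (F2), it suffices to show that $\Lambda U\to\mathrm H^*(P)$ is bijective. This is a map of algebras, and it is the identity from $U$ to $\mathrm H^n(U\otimes E^\vee)=U$. By Eilenberg--Zilber, the cup product identifies the graded space $U^{\otimes j}$ with $\mathrm H^*((U\otimes E^\vee)^{\otimes j})$, equivariantly for the symmetric group. Taking coinvariants is exact in characteristic zero, so $\mathrm H^*(P)$ is free on $U$.
\end{proof}

\begin{prop}\label{realization}
Let $A$ be a cofibrant dga with small cohomology, $\mathrm H^0A=k$ and $\mathrm H^1A=0$. Let $U^n$ be the spaces of generators of its minimal model.\\
\textup{(1)} $|A|(R)$ is simply connected, and $\pi_n|A|(R)\cong\Hom(U^n,R)$ naturally in $R$.\\
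\textup{(2)} If $Z\to|A|$ is an objectwise equivalence with $Z$ cofibrant, then $\ev:W\otimes A\to\cpl(Z;W)$ is a quasi-isomorphism for every $W$.
\end{prop}

\begin{proof}
We may replace $A$ by its minimal model. Put $M_n=\Lambda U^{\le n}$, so that $M_1=k$. Each $|M_n|(R)$ has a single vertex, and $|M_n|\to|M_{n-1}|$ is an objectwise fibration with fiber $|\Lambda U^n|$. Since $|A|=\lim|M_n|$, Lem.~\ref{em} gives (1).

The map $|A|\to|M_n|$ is an equivalence on $n$-th truncations, and $M_n\to A$ is bijective on cohomology in degrees $\le n$. By Lem.~\ref{descent}(1), it is enough to prove (2) for each $M_n$. We use induction on $n$, for all $W$ at once. The case $n=1$ is trivial.

For a presheaf $Z$ over $|M_{n-1}|$, put $Z'=Z\times_{|M_{n-1}|}|M_n|$ and
\[
\mathcal E(Z)=\lim\nolimits_\sigma\ W\otimes(R\otimes\nabla_p)\otimes_{M_{n-1}}M_n .
\]
Here a simplex $\sigma\in Z(R)_p$ makes $R\otimes\nabla_p$ an $M_{n-1}$-algebra. Word length in $U^n$ filters $\mathcal E(Z)$ by subcomplexes. The filtration is finite in each degree, and its quotients are the complexes $\cpl(Z;W\otimes\Lambda^jU^n)$ shifted by $nj$. A simplex of $Z'$ is a simplex of $Z$ together with an $M_{n-1}$-algebra map $M_n\to R\otimes\nabla_p$. So there is a natural map
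\[
\mu:\mathcal E(QZ)\longrightarrow\cpl(Q((QZ)');W).
\]
Both sides turn homotopy colimits in $Z$ into homotopy limits. On the left this follows from the filtration. On the right it holds because pullback along an objectwise fibration preserves homotopy colimits. For $Z=h_R$ we have $Z'=h_R\times|\Lambda U^n|$ and $\mathcal E(Z)=R\otimes W\otimes\Lambda U^n$, and $\mu$ induces the isomorphism of Lem.~\ref{em}. By $(*)$, $\mu$ is always a quasi-isomorphism.

Now take $Z=|M_{n-1}|$. Then $Q((QZ)')$ is a cofibrant model of $|M_n|$, and $\ev$ factors as
\[
W\otimes M_n\longrightarrow\mathcal E(QZ)\xrightarrow{\ \mu\ }\cpl(Q((QZ)');W).
\]
The first map respects word length in $U^n$. On the $j$-th quotient it is $\ev$ for $M_{n-1}$ with coefficients $W\otimes\Lambda^jU^n$, which is a quasi-isomorphism by induction.
\end{proof}

\subsection{The dg-algebra of a Tannakian dg-category}\label{secalgebra}

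Let $(C,\omega)\in\Tan_*$ and $\cA=\mathrm Z^0C$. By (T3), $\omega$ is exact on $\cA$. It kills no object $V\ne0$, since $\uni\to V\otimes V^\vee$ is a monomorphism, and so it is faithful. By (F3) we identify $\cA$ with $\Rep(G)$.

We extend $k$-linear functors on $\cA$ to all $G$-modules by filtered colimits. This preserves exactness and lax monoidal structures. Let $\cO$ be the coordinate ring of $G$, with $G$ acting by right translation, and let $\epsilon:\cO\to k$ be evaluation at the identity. Then $\cO$ is a commutative algebra in $G$-modules, and it is an injective $G$-module. The coaction
\[
\rho_V:V\longrightarrow\omega V\otimes\cO
\]
is an injective map of $G$-modules, where $G$ acts trivially on $\omega V$. It is natural and monoidal in $V$.

\begin{lem}\label{yoneda}
Let $\Phi$ be a $k$-linear lax symmetric monoidal functor from $\cA$ to non-negatively graded complexes, and let $B$ be a dga. Then $\tau\mapsto(\epsilon\otimes1)\circ\tau_\cO$ is a bijection from monoidal transformations $\tau:\Phi\to\omega\otimes B$ to dga maps $\Phi(\cO)\to B$.
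\end{lem}

\begin{proof}
The inverse sends $f$ to the transformation
\[
\Phi(V)\xrightarrow{\Phi(\rho_V)}\omega V\otimes\Phi(\cO)\xrightarrow{1\otimes f}\omega V\otimes B .
\]
Starting from $f$ we recover $f$, because $(\epsilon\otimes1)\rho_\cO=1$. Starting from $\tau$ we recover $\tau$, by naturality with respect to $\rho_V$ and because $(1\otimes\epsilon)\rho_V=1$. Monoidal transformations correspond to algebra maps, since $\rho$ is monoidal and $\epsilon$ is multiplicative.
\end{proof}

The tensor product of morphisms makes $V\mapsto C(V)$ such a functor.

\begin{lem}\label{extend}
Let $F:\cA\to\mathrm Z^0D$ be a morphism, where $D$ is a closed dg-category. Its extensions to morphisms $C\to D$ correspond bijectively to monoidal transformations $\tau:C(-)\to D(F-)$ of functors on $\cA$.
\end{lem}

\begin{proof}
An extension gives such a $\tau$. It is determined by $\tau$, because $\Hom_C(V,V')\cong C(\ihom(V,V'))$. Conversely, given $\tau$, use this formula to define a map on morphisms. Write $[f]\in C(\ihom(V,V'))$ for the element corresponding to $f$. If $f$ is in $\cA$, so is $[f]$, and it is sent to $[Ff]$ because $\tau$ is natural and unital.

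In any closed dg-category, $[f'\circ f]$ and $[f'\otimes f]$ are obtained from $[f']\otimes[f]$ by applying the internal composition and the internal tensor product. These are morphisms of $\cA$, and $F$ preserves them. As $\tau$ is natural and monoidal, our map preserves $\circ$ and $\otimes$. The adjunction isomorphisms, and the effect of $\ihom$ and $\oplus$ on morphisms, are determined by $\circ$, $\otimes$, the evaluation maps and the inclusions of summands. Hence they are preserved too.
\end{proof}

\begin{defi}[the dga of $C$]
We put $A=C(\cO)=\colim C(V)$, where $V$ runs over the finite-dimensional submodules of $\cO$.
\end{defi}

\begin{prop}\label{algebra}
The functor $C(-)$ is exact on $G$-modules. The dga $A$ has small cohomology, $\mathrm H^0A=k$ and $\mathrm H^1A=0$. If $C$ is cofibrant, so is $A$.
\end{prop}

\begin{proof}
Exactness follows from (T3), and smallness from that of $C$. We have $\mathrm H^0A=\cO^G=k$.

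Let $\xi\in\mathrm H^1C(V)$ with $V\subset\cO$ finite-dimensional. By (T2), $\xi=[g\,dh]$ for an extension $V\xrightarrow{a}V'\to\uni$. Since $a\,g\,dh=dh$, the class $\xi$ vanishes in $\mathrm H^1C(V')$. The map $a$ is a monomorphism because $ga=1$, and $\cO$ is injective. So $V\to\cO$ factors through $V'$, and $\xi$ vanishes in $\mathrm H^1A$.

For a dga $B$, let $\Vect\otimes B$ be the closed dg-category obtained by tensoring the spaces of morphisms of $\Vect$ with $B$. By Lem.~\ref{yoneda} and Lem.~\ref{extend}, dga maps $A\to B$ correspond to morphisms $C\to\Vect\otimes B$ extending $\omega|_\cA$. A surjective quasi-isomorphism $B\to B'$ induces a trivial fibration $\Vect\otimes B\to\Vect\otimes B'$, which is an isomorphism on $\mathrm Z^0$. If $C$ is cofibrant, any extension $C\to\Vect\otimes B'$ of $\omega|_\cA$ lifts, and the lift again extends $\omega|_\cA$. Thus every map $A\to B'$ lifts to $B$.
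\end{proof}

\subsection{Comparison}

\begin{thm}\label{comparison}
Let $(C,\omega)\in\Tan_*$ be cofibrant. Then $X=\langle C\rangle$ is a pointed schematic homotopy type, and the counit $C\to\tpl(QX)$ is a quasi-equivalence.
\end{thm}

\begin{proof}
A simplex $\sigma\in X(R)_n$ is a morphism $C\to\tpl(h_R\times\Delta^n)$. Evaluating on the top simplex gives a tensor functor $F_\sigma$ from $\cA$ to finitely generated projective $R$-modules. This functor is exact. Indeed, restriction to a vertex reduces us to $n=0$. Then $\tpl(h_R)$ is concentrated in degree $0$, and $\sigma$ sends the splittings given by (T3) to splittings of modules.

For any $G$-module $V$, the modules $F_\sigma(V)$ form a local system $\underline V$ on $X$. The counit sends $V\in\cA$ to $\underline V$, and on morphisms it is given by
\[
\theta_V:C(V)\longrightarrow\cpl(QX;\underline V),\qquad\theta_V(x)_\sigma=\sigma(x).
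\]
This formula defines $\theta_V$ for all $G$-modules.

\smallskip
\emph{Step 1: a covering.} Let $\widetilde X(R)_n$ be the set of pairs $(\sigma,t)$, where $\sigma\in X(R)_n$ and $t:F_\sigma\cong\omega\otimes R$ is a tensor isomorphism. Then $\widetilde X(R)\to X(R)$ is a principal $G(R)$-covering of a union of components, which includes that of the base point.

Put $R_\sigma=F_\sigma(\cO)$. By Lem.~\ref{yoneda} and (F3), tensor isomorphisms $R'\otimes_RF_\sigma\cong\omega\otimes R'$ correspond to $R$-algebra maps $R_\sigma\to R'$. In other words,
\begin{equation}\label{cell}
(h_R\times\Delta^n)\times_X\widetilde X=h_{R_\sigma}\times\Delta^n .
\end{equation}
The map $R\to R_\sigma$ is injective, and its cokernel $F_\sigma(\cO/k)$ is a filtered colimit of projective modules. Hence $R_\sigma$ is faithfully flat over $R$.

\smallskip
\emph{Step 2: the covering is equivalent to $|A|$.} A map $K\to\widetilde X(R)$ from a simplicial set consists of
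\begin{enumerate}
\item[(a)] a morphism $F:\cA\to\mathrm Z^0\tpl(h_R\times K)$ and a tensor isomorphism $t$ from $F$ to the constant functor $\omega$;
\item[(b)] an extension of $F$ to $C$.
\end{enumerate}
By Lem.~\ref{extend} and the isomorphism $t$, datum (b) is a monoidal transformation $C(-)\to\omega\otimes\cpl(h_R\times K;k)$. By Lem.~\ref{yoneda}, this is a map $K\to|A|(R)$. Therefore $\widetilde X\cong\mathcal P\times|A|$, where $\mathcal P$ classifies the data (a).

In (a), the transition maps of the local systems $F(V)$ are dictated by $t$. They are compatible with $\ihom$ and $\oplus$, as any tensor isomorphism is. So (a) amounts to an independent choice, for each simplex of $h_R\times K$, of a morphism from $\cA$ to projective modules and a tensor isomorphism with $\omega$. Such a choice extends along any inclusion $K\subset K'$: take $\omega$ and the identity on the new simplices. Hence $\mathcal P(R)$ is a contractible Kan complex, and $\widetilde X\to|A|$ is an objectwise equivalence.

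\smallskip
\emph{Step 3: homotopy sheaves.} By Prop.~\ref{algebra} and Prop.~\ref{realization}(1), $\widetilde X(R)$ is simply connected. So it is the universal covering of the base component of $X(R)$, and
\[
\pi_1X(R)=G(R),\qquad\pi_nX(R)=\Hom(U^n,R)\quad(n\ge2).
\]
The first identification is the monodromy of the local systems $\underline V$. Every vertex $\sigma\in X(R)$ lifts to $\widetilde X$ over the faithfully flat algebra $R_\sigma$, so $X$ is connected. It is local by Lem.~\ref{descent}(3). Thus $X\in\SHT_*$. Moreover, by Lem.~\ref{descent}(2), every finite local system on $QX$ is isomorphic to some $\underline V$ with $V\in\cA$.

\smallskip
\emph{Step 4: cohomology.} It remains to show that every $\theta_V$ is a quasi-isomorphism. Put $Z=QX\times_X\widetilde X$. By \eqref{cell}, $Z$ is a cell complex, with one cell $h_{R_\sigma}\times\Delta^n$ for each cell of $QX$. By Step~2, $Z\to|A|$ is an objectwise equivalence. Again by \eqref{cell}, for every vector space $W$,
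\[
\cpl(Z;W)=\lim\nolimits_\sigma\ \nabla_n\otimes W\otimes R_\sigma=\cpl(QX;\underline{W\otimes\cO}),
\]
where $\sigma$ runs over the simplices of $QX$. Under this identification $\theta_{W\otimes\cO}$ is $\ev:W\otimes A\to\cpl(Z;W)$. Indeed, by the formula in Lem.~\ref{yoneda}, on a simplex $(\sigma,t)$ both maps send $w\otimes x$ to $w\otimes(\epsilon\circ t_\cO)(\sigma(x))$. So $\theta_{W\otimes\cO}$ is a quasi-isomorphism by Prop.~\ref{realization}(2).

Let $N(V)$ be the cone of $\theta_V$. The functor $N$ is exact, by Prop.~\ref{algebra}, the exactness of the $F_\sigma$, and Lem.~\ref{quillen}(2). The exact sequence $0\to V\to\omega V\otimes\cO\to V'\to0$ therefore gives
\[
\mathrm H^iN(V)\cong\mathrm H^{i-1}N(V').
\]
Since $N$ vanishes in degrees below $-1$, induction on $i$ shows that $\mathrm H^iN(V)=0$ for all $i$ and $V$.
\end{proof}

\section{Correspondence with schematic homotopy types}\label{corr}

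\subsection{The equivalence}

\begin{thm}\label{main}
\textup{(1)} The derived adjunction restricts to an equivalence
\[
\LL\tpl:\Ho(\SHT_*)\rightleftarrows\Ho(\Tan_*)^\op:\RR\langle-\rangle .
\]
\textup{(2)} For every pointed connected simplicial set $K$, the unit $\underline K\to\RR\langle\tpl(K)\rangle$ is the schematization, and $\LL\tpl((K\otimes k)^\sch)\cong\tpl(K)$ naturally in $K$.
\end{thm}

In addition to Thm.~\ref{comparison}, we need two lemmas.

\begin{lem}\label{tannakian}
Let $Y$ be a cofibrant pointed schematic homotopy type, or let $Y=\underline K$ with $K$ pointed and connected. Then $\tpl(Y)$ is Tannakian.
\end{lem}

\begin{proof}
Condition (T1) follows from Lem.~\ref{descent}(2). Smallness is clear for $\underline K$, and is Lem.~\ref{small} in the other case.

A short exact sequence of finite local systems is exact at the base point. By connectedness and faithful flatness it is exact, hence split, on every simplex. Lem.~\ref{quillen}(2) then shows that it gives short exact sequences of complexes of morphisms. By Lem.~\ref{invariance} it is an extension. This is (T3).

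For (T2), let $\delta\in\cpl^1(Y;\ihom(L_1,L_0))$ be closed. For $\sigma\in Y(R)_n$, put
\[
L_{2,\sigma}=\{(x,y)\in(\nabla^0_n\otimes L_{0,\sigma})\oplus L_{1,\sigma}\ :\ dx+\delta_\sigma y=0\}.
\]
Let $a(x)=(x,0)$ and $b(x,y)=y$. Since $\nabla_n$ has cohomology $k$, the sequence $0\to L_{0,\sigma}\xrightarrow{a}L_{2,\sigma}\xrightarrow{b}L_{1,\sigma}\to0$ is exact. So $L_2$ is a finite local system, and by (T3) we get an extension, with some splitting $(g,h)$. The projection $p(x,y)=x$ is a morphism $L_2\to L_0$ of degree $0$ with $pa=1$ and $dp=-\delta b$. Hence
\[
g\,dh=p\,dh=d(ph)+\delta ,
\]
and the extension has class $[\delta]$.
\end{proof}

\begin{lem}\label{whitehead}
A map $f:X\to Y$ of pointed schematic homotopy types is an objectwise equivalence if $\LL\tpl(f)$ is a quasi-equivalence.
\end{lem}

\begin{proof}
By Lem.~\ref{descent}(2) and (F3), $\pi_1f$ is an isomorphism. Call this group $G$. The homotopy fiber $F$ of $f$ is connected. Let $n\ge1$ and suppose that the sheaves $\pi_iF$ vanish for $i<n$. There is an exact sequence of abelian sheaves with $G$-action
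\begin{equation}\label{htpy}
0\to\operatorname{Coker}\pi_{n+1}f\to\pi_nF\to\operatorname{Ker}\pi_nf\to0,
\end{equation}
whose last term is zero if $n=1$.

Let $V\in\Rep(G)$. By the Hurewicz theorem, the cohomology sheaves of $F$ with coefficients in $V$ are $V$ in degree $0$, zero in degrees $0<q<n$, and $\underline{\Hom}(\pi_nF,V)$ in degree $n$. The Leray spectral sequence of $f$ therefore gives an exact sequence
\[
\mathrm H^n(Y;V)\to\mathrm H^n(X;V)\to\Hom_G(\pi_nF,V)\to\mathrm H^{n+1}(Y;V)\to\mathrm H^{n+1}(X;V).
\]
The two outer maps are bijective by hypothesis. Hence $\Hom_G(\pi_nF,V)=0$ for all $V$.

By (F5), each outer term of \eqref{htpy} has the form $R\mapsto\Hom(U,R)$. Here $U$ is the space of additive functions on that group, so it is a $G$-module. If $U\neq0$, it has a non-zero finite-dimensional submodule $U_0$, and the group has a non-zero equivariant map to $U_0^\vee$. Thus $\operatorname{Ker}\pi_nf=0$. Then $\pi_nF=\operatorname{Coker}\pi_{n+1}f$, and this vanishes for the same reason.

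By induction all the $\pi_nF$ vanish. So $f$ is a local equivalence between local presheaves.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}]
By Lem.~\ref{invariance}, the cofibrant replacement of a Tannakian dg-category is Tannakian. So Thm.~\ref{comparison} shows that $\RR\langle-\rangle$ maps $\Ho(\Tan_*)$ to $\Ho(\SHT_*)$, and that the counit is invertible on $\Ho(\Tan_*)$. By Lem.~\ref{tannakian}, $\LL\tpl$ maps $\Ho(\SHT_*)$ to $\Ho(\Tan_*)$.

Let $X$ be a pointed schematic homotopy type or a presheaf $\underline K$, and let $\eta:X\to\RR\langle\LL\tpl(X)\rangle$ be the unit. Its target is in $\SHT_*$. By the triangle identity, $\LL\tpl(\eta)$ is inverse to the counit at $\LL\tpl(X)$, so it is invertible. If $X\in\SHT_*$, Lem.~\ref{whitehead} shows that $\eta$ is invertible. This proves (1).

Now let $X=\underline K$. Since $\LL\tpl(\eta)$ is invertible, adjunction shows that
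\[
\eta^*:[\RR\langle\tpl(K)\rangle,Y]\longrightarrow[\underline K,Y]
\]
is bijective whenever $Y\cong\RR\langle C\rangle$ for some $C$. By (1), this includes every $Y\in\SHT_*$. So $\eta$ is the schematization, and $\LL\tpl(\eta)$ is the natural isomorphism in (2).
\end{proof}

\subsection{The unpointed case}

Let $\SHT$ consist of the presheaves that are pointed schematic homotopy types for some base point.

\begin{cor}\label{unpointed}
The unpointed adjunction induces an equivalence $\Ho(\SHT)\simeq\Ho(\Tan)^\op$. For connected $K$, its unit at $\underline K$ is the unpointed schematization.
\end{cor}

\begin{proof}
Units and counits are compatible with forgetting base points. So the preceding proof applies once we know that every cofibrant $C\in\Tan$ has a morphism to $\Vect$.

Choose an exact faithful tensor functor $\omega$ from $\cA=\mathrm Z^0C$ to finite-dimensional vector spaces. Let $\mathcal V$ be the closed dg-category with the objects of $\cA$ and with morphisms $\Hom_k(\omega V,\omega V')$. Then $\omega$ gives a morphism $\cA\to\mathcal V$, and $\Vect\to\mathcal V$ is an equivalence. Subsection~\ref{secalgebra} applies with $\mathcal V$ in place of $\Vect$. By Prop.~\ref{realization}(1) there is a dga map $A\to k$, hence a morphism $C\to\mathcal V$. It lifts to $\Vect$ up to homotopy, because $C$ is cofibrant and all objects are fibrant.
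\end{proof}

\appendix
\section{Appendix}

\subsection{Smallness of cohomology}

\begin{lem}\label{small}
If $X$ is a pointed schematic homotopy type and $L$ is a local system on $X$, then the groups $\mathrm H^i(X;L)$ are small.
\end{lem}

\begin{proof}
By Lem.~\ref{descent}(1), it suffices to treat the Postnikov truncations $X_n$. We use induction on $n$, for all $L$. The stack $X_1$ is locally equivalent to the nerve of the affine group scheme $\pi_1X$, so its cohomology is that of a cosimplicial small vector space.

For $n\ge2$, (F5) and Lem.~\ref{em} show that the fiber of $X_n\to X_{n-1}$ is locally equivalent to $|\Lambda U|$ for a small $U$ in degree $n$. Let $W$ be the fiber of $L$ at the base point. By Lem.~\ref{em}, the $q$-th direct image of $L$ restricts at the base point to the sheaf $R\mapsto R\otimes W\otimes(\Lambda U)^q$. By connectedness and (F4), this direct image is a local system of small modules on $X_{n-1}$. The Leray spectral sequence completes the induction.
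\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} A. K. Bousfield, V. K. A. M. Gugenheim, \emph{On PL de Rham theory and rational homotopy type}, Mem. Amer. Math. Soc. 179 (1976).
\bibitem{DM} P. Deligne, J. S. Milne, \emph{Tannakian categories}, in: Lecture Notes in Math. 900, Springer, 1982, 101--228.
\bibitem{DG} M. Demazure, P. Gabriel, \emph{Groupes alg\'ebriques, Tome I}, Masson and North-Holland, 1970.
\bibitem{DHI} D. Dugger, S. Hollander, D. Isaksen, \emph{Hypercovers and simplicial presheaves}, Math. Proc. Cambridge Philos. Soc. 136 (2004), 9--51.
\bibitem{FHT} Y. F\'elix, S. Halperin, J.-C. Thomas, \emph{Rational homotopy theory}, Graduate Texts in Math. 205, Springer, 2001.
\bibitem{GM} P. Griffiths, J. Morgan, \emph{Rational homotopy theory and differential forms}, Progress in Math. 16, Birkh\"auser, 1981.
\bibitem{Gr} A. Grothendieck, \emph{Technique de descente et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique I}, S\'eminaire Bourbaki, exp. 190 (1959/60).
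\bibitem{Iw} I. Iwanari, \emph{Tannaka duality and stable infinity-categories}, arXiv:1409.3321.
\bibitem{KPT1} L. Katzarkov, T. Pantev, B. To\"en, \emph{Schematic homotopy types and non-abelian Hodge theory}, Compos. Math. 144 (2008), 582--632.
\bibitem{KPT2} L. Katzarkov, T. Pantev, B. To\"en, \emph{Algebraic and topological aspects of the schematization functor}, Compos. Math. 145 (2009), 633--686.
\bibitem{Mo1} S. Moriya, \emph{Rational homotopy theory and differential graded category}, J. Pure Appl. Algebra 214 (2010), 422--439.
\bibitem{Mo2} S. Moriya, \emph{The de Rham homotopy theory and differential graded category}, arXiv:0912.4844.
\bibitem{NA} V. Navarro Aznar, \emph{Sur la th\'eorie de Hodge--Deligne}, Invent. Math. 90 (1987), 11--76.
\bibitem{NT} J. Nuiten, B. To\"en, \emph{$\Theta$-categories and Tannakian duality}, arXiv:2508.03145.
\bibitem{Pr1} J. P. Pridham, \emph{Pro-algebraic homotopy types}, Proc. Lond. Math. Soc. 97 (2008), 273--338.
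\bibitem{Pr2} J. P. Pridham, \emph{Tannaka duality for enhanced triangulated categories II: $t$-structures and homotopy types}, arXiv:1309.0637.
\bibitem{Si} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992), 5--95.
\bibitem{Su} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977), 269--331.
\bibitem{To} B. To\"en, \emph{Champs affines}, Selecta Math. 12 (2006), 39--135.
\bibitem{Wa} J. Wallbridge, \emph{Tannaka duality over ring spectra}, arXiv:1204.5787.
\end{thebibliography}

\end{document}
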